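\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\affine}{\mathbf{A}}
\newcommand{\sheafO}{\mathcal{O}}
\newcommand{\w}{\omega}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Notations}{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-heights on toric varieties]{A short proof of the multi-height asymptotic for split toric varieties}
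\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bongiorno's multi-height asymptotic for the rational points of a smooth, proper, split toric variety over $\Q$. The proof works directly with the fan and gives a sharper error term.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Batyrev, Franke, Manin, Peyre and Tschinkel \cite{FMT,BM,Peyre95} predict the growth of the number of rational points of bounded anticanonical height on varieties close to being Fano. For toric varieties they were proved by Batyrev and Tschinkel \cite{BT95,BT98} through harmonic analysis. Salberger \cite{Sal} found a second proof in the split case over $\Q$, based on universal torsors.

Peyre \cite[Question 4.8]{Peyre21} later asked for an asymptotic formula in which all heights are prescribed at once, up to bounded factors. Demirhan and Takloo-Bighash \cite{DTB} studied a related toric problem with height zeta functions. Bongiorno \cite[Theorem 2.15]{Bon} answered Peyre's question for split toric varieties over $\Q$, with a power saving. He then extended his method to toric stacks \cite{BonStacks} and applied it to the anticanonical count \cite{BonHyp}. A recent preprint of Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2]{TTT} gives the main term for a much larger class of equivariant compactifications over number fields, but that statement has no error term.

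The aim of this article is a simpler proof of Bongiorno's theorem, including its constant and its error term. The proof in \cite{Bon} lifts the heights to the universal torsor by means of a very ample basis of the Picard group and a functoriality theorem. It bounds the resulting domain by a covering argument and finds its volume by integrating along the fibres of the torsor. It then applies Davenport's theorem for semi-algebraic sets, and Salberger's estimates for a M\"obius function in two separate ranges.

We need none of these results. We use instead the fact that a vector lies in the relative interior of exactly one cone of the fan. At the primes, this fact and unique factorisation give integer coordinates for the rational points. At the real place, it shows that the domain to be counted is, in logarithmic coordinates, an explicit finite union of convex sets. Its size and volume can be read off, and its lattice points can be counted one variable at a time. The resulting estimate holds for all moduli, so the M\"obius inversion only requires one Euler product to converge. Our only inputs are textbook toric geometry and the definitions of the objects in the statement. As a by-product, the factor $1-\frac1l-\varepsilon$ in the power saving of \cite{Bon} becomes $1-\varepsilon$ if $l=2$ and $1$ if $l\geqslant 3$, where $l$ is the invariant of the fan recalled below.

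Several ingredients are classical, although we prove what we use. Our integer coordinates are the absolute values of the torsor coordinates of \cite{Sal}, where the subdivision by maximal cones also appears. That they are essentially the heights of the boundary divisors is a heuristic stated in the introduction of \cite{DTB}. The decomposition in Lemma \ref{lem:fan} is a logarithmic form of the retraction onto the moment-angle complex, familiar in toric topology \cite{BP}. The piecewise linear description of heights and the polynomial $Q$ below come from \cite{BT95}, and the value of the Tamagawa number is known from \cite{BT95,Sal}. The M\"obius function is that of \cite{Peyre95,Sal}; see also \cite[\S 3.5]{Bou}. Lemma \ref{lem:lattice} combines the idea behind Davenport's argument \cite{Dav} with Rankin's trick. The general plan of counting lattice points and then sieving is shared with \cite{Sal,Bon}.

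\textbf{Structure.} Section 2 fixes the definitions and states the theorem. Section 3 constructs the coordinates, computes the volumes and introduces the M\"obius function. Section 4 carries out the count.

\section{Terminology and statement of the theorem}

\subsection{Toric varieties}

Let $X$ be a smooth, proper, split toric variety over $\Q$, of dimension $n\geqslant1$.

\begin{Notations}
The open torus is $T$, its lattices of characters and cocharacters are $M$ and $N$, and the fan is $\Sigma$. We write $\Sigma_{\max}$ for the set of maximal cones, $\Sigma(1)$ for the set of rays, $m=\sharp\Sigma(1)$, and $\sigma(1)$ for the set of rays of a cone $\sigma$. A ray $\rho$ has a primitive generator $e_\rho\in N$ and defines an invariant divisor $D_\rho$. The coordinates of $\R^m$ are indexed by $\Sigma(1)$.

A subset of $\Sigma(1)$ is called a \emph{face} if it equals $\sigma(1)$ for some $\sigma\in\Sigma$. As the cones are simplicial, this just means that its rays lie in a common cone. Let $l\geqslant2$ be the least cardinality of a subset which is not a face.
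\end{Notations}

We use the following standard facts \cite[\S\S 3.1, 3.2, 4.2, 8.2]{CLS}. The cones of $\Sigma$ cover $N_\R$, and for $\sigma\in\Sigma_{\max}$ the vectors $(e_\rho)_{\rho\in\sigma(1)}$ form a basis of $N$. The dual basis of characters $(z_\rho)_{\rho\in\sigma(1)}$ identifies
$$U_\sigma=X\setminus\bigcup_{\rho\notin\sigma(1)}D_\rho$$
with $\affine^n$, and $D_\rho\cap U_\sigma=\{z_\rho=0\}$ for $\rho\in\sigma(1)$. These charts cover $X$. The invariant section $\pm\bigwedge z_\rho\,\partial/\partial z_\rho$ identifies $\w_X^{-1}$ with $\sheafO(\sum D_\rho)$. Finally, the map $\chi\mapsto\operatorname{div}\chi=\sum\langle\chi,e_\rho\rangle D_\rho$ gives an exact sequence of lattices
$$0\to M\to\Z^m\to\Pic(X)\to0.$$
By duality, the coordinates $a_\rho=\langle[D_\rho],a\rangle$ identify $\Pic(X)^\vee_\R$ with the kernel $V$ of
$$\beta:\R^m\to N_\R,\qquad x\mapsto\sum_\rho x_\rho e_\rho.$$
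The dual lattice of $\Pic(X)$ becomes $V\cap\Z^m$, and $\langle\w_X^{-1},a\rangle=\sum_\rho a_\rho$.

\subsection{Heights and measures}

For a place $v$ of $\Q$ and $\sigma\in\Sigma_{\max}$, let $C_{\sigma,v}\subset U_\sigma(\Q_v)$ be the polydisc on which all $|z_\rho|_v\leqslant1$.

\begin{convention}
As in \cite{Bon}, line bundles carry the natural adelic norms of \cite[9.2]{Sal}. They are defined as follows. The polydiscs $C_{\sigma,v}$ cover $X(\Q_v)$, and for an invariant divisor $D$, the character which generates $\sheafO(D)$ over $U_\sigma$ has norm $1$ at every point of $C_{\sigma,v}$.
\end{convention}

For $D=D_\rho$, this generator is $z_\rho^{-1}$ if $\rho\in\sigma(1)$ and $1$ otherwise. So the canonical section $1_\rho$ of $\sheafO(D_\rho)$ satisfies, for $P\in C_{\sigma,v}$,
\begin{equation}\label{eq:norm}
\|1_\rho(P)\|_v=
\begin{cases}
|z_\rho(P)|_v&\text{if }\rho\in\sigma(1),\\
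1&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\|1_\rho\|_v\leqslant1$ everywhere.

\begin{definition}
The \emph{multi-height} $h(P)\in V$ of $P\in X(\Q)$ is the linear form on $\Pic(X)$ which sends a line bundle to the corresponding logarithmic height of $P$. Thus
\begin{equation}\label{eq:height}
h(P)_\rho=-\sum_v\log\|1_\rho(P)\|_v\qquad\text{if }P\notin D_\rho.
\end{equation}
For $W\subset X(\Q)$ and a compact set $\D\subset V$, we put
$$W_{h\in\D}=\{P\in W\mid h(P)\in\D\},\qquad \nu(\D)=\int_\D e^{\langle\w_X^{-1},a\rangle}\,da,$$
where $da$ gives covolume $1$ to $V\cap\Z^m$.
\end{definition}

\begin{definition}[\cite{Peyre95}]
Let $\mu_{X,v}$ be the measure on $X(\Q_v)$ given in local coordinates by $\|\bigwedge\partial/\partial x_i\|_v\,dx_1\cdots dx_n$. Here $dx_i$ is Lebesgue measure on $\R$, or the Haar measure on $\Q_p$ giving mass $1$ to $\Z_p$. The \emph{Tamagawa number} of $X$ is
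$$\tau(X)=\mu_{X,\infty}(X(\R))\prod_p\Bigl(1-\frac1p\Bigr)^{m-n}\mu_{X,p}(X(\Q_p)).$$
\end{definition}

The generator $\prod z_\rho^{-1}$ of $\sheafO(\sum D_\rho)$ over $U_\sigma$ corresponds to $\pm\bigwedge\partial/\partial z_\rho$. Hence
\begin{equation}\label{eq:measure}
\mu_{X,v}=\prod_{\rho\in\sigma(1)}dz_\rho\qquad\text{on }C_{\sigma,v}.
\end{equation}

\subsection{The multi-height asymptotic for toric varieties}

Let $u\in V$ lie in the interior of the dual of the effective cone, and put
$$\kappa=\langle\w_X^{-1},u\rangle=\sum_\rho u_\rho,\qquad\delta=\min_\rho\,\langle[D_\rho],u\rangle=\min_\rho u_\rho.$$
Each $[D_\rho]$ is a nonzero effective class, so $\delta>0$.

\begin{theorem}\label{thm:main}
Let $\D_1\subset\Pic(X)^\vee_\R$ be a finite union of compact convex sets, and let $\D_B=\D_1+\log(B)u$. Let $\theta\in[0,1]$ satisfy $\theta<l-1$. Then, for $B\geqslant1$,
$$\sharp X(\Q)_{h\in\D_B}=\nu(\D_1)\,\tau(X)\,B^{\kappa}+O\bigl(B^{\kappa-\theta\delta}\bigr).$$
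The implied constant depends only on $X$, $\D_1$ and $\theta$.
\end{theorem}

\begin{remark}
To obtain \cite[Theorem 2.15]{Bon}, take for $\D_1$ a finite union of compact polyhedra, and take $\theta=1-\frac1l-\varepsilon$ with $0<\varepsilon<1-\frac1l$. The error is written there as a factor $1+O(B^{-\theta\delta})$, which is equivalent when $\nu(\D_1)>0$. When $\nu(\D_1)=0$ the formula has to be read additively, since the count need not vanish: consider $X=\Proj^1$ and $\D_1=\{0\}$.
\end{remark}

\section{Integer coordinates attached to the fan}

\subsection{Parametrisation of the rational points}

Let
$$F=\bigcup_{\sigma\in\Sigma_{\max}}\R_{\geqslant0}^{\sigma(1)}\subset\R^m$$
be the set of nonnegative vectors whose support is a face.

\begin{lemma}\label{lem:fan}
The map $\beta$ induces bijections $F\to N_\R$ and $F\cap\Z^m\to N$. The map $(a,s)\mapsto a-s$ is injective on $V\times F$.
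\end{lemma}

\begin{proof}
A vector of $N_\R$ lies in the relative interior of exactly one cone, and the generators of that cone are part of a basis of $N$. This gives both bijections. For $(a,s)\in V\times F$ we have $\beta(a-s)=-\beta(s)$, so $a-s$ determines $s$, and then $a$.
\end{proof}

\begin{definition}
For $P\in X(\Q)$, let $y(P)\in\Z_{\geqslant0}^m$ be the vector such that
$$|y_\rho(P)|_p=\|1_\rho(P)\|_p\qquad\text{for all rays $\rho$ and all primes $p$.}$$
If $P\in D_\rho$, this means $y_\rho(P)=0$. Otherwise the norms on the right lie in $\{1,p^{-1},p^{-2},\dots\}$ and almost all equal $1$, so they define a positive integer.

A vector $y\in\Z_{>0}^m$ is \emph{primitive} if $S_p(y)=\{\rho: p\mid y_\rho\}$ is a face for every prime $p$. For a compact set $\D\subset V$, we put
$$\Omega(\D)=\{y\in\R_{>0}^m\mid\log y\in\D-F\},$$
where the logarithm is taken in each coordinate and $\D-F=\{a-s\mid a\in\D,\ s\in F\}$.
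\end{definition}

\begin{prop}\label{prop:param}
\leavevmode
\begin{enumerate}
\item For $P\in X(\Q)$, we have $y_\rho(P)\leqslant e^{h(P)_\rho}$ for all $\rho$. Each fibre of $P\mapsto y(P)$ has at most $2^n$ elements.
\item The map $P\mapsto y(P)$ sends $T(\Q)$ onto the set of primitive vectors, and is exactly $2^n$-to-one there.
\item For $P\in T(\Q)$, we have $h(P)\in\D$ if and only if $y(P)\in\Omega(\D)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:height} and the product formula,
\begin{equation}\label{eq:key}
y_\rho(P)=\|1_\rho(P)\|_\infty\,e^{h(P)_\rho},
\end{equation}
both sides being zero if $P\in D_\rho$. Next, a character $\chi\in M$ equals $\prod z_\rho^{\langle\chi,e_\rho\rangle}$ in each chart. So \eqref{eq:norm} gives, for $P\in X(\Q_v)$ outside the support of $\operatorname{div}\chi$,
\begin{equation}\label{eq:char}
|\chi(P)|_v=\prod_\rho\|1_\rho(P)\|_v^{\langle\chi,e_\rho\rangle},
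\end{equation}
where factors with exponent zero are omitted.

(1) The inequality follows from \eqref{eq:key}. The points $P$ of a nonempty fibre all have the same set $I=\{\rho\mid P\in D_\rho\}$, so they lie in a common chart $U_\sigma$. For $\rho\in I$ we have $z_\rho(P)=0$. For $\rho\in\sigma(1)\setminus I$, formula \eqref{eq:char} applies to $\chi=z_\rho$. It shows that $y(P)$ determines $|z_\rho(P)|_p$ for every $p$, and hence determines $z_\rho(P)$ up to sign.

(2) Let $P\in T(\Q)$, and define $\ord_pP\in N$ by $\langle\chi,\ord_pP\rangle=\ord_p\chi(P)$. The vector $y(P)$ is primitive by \eqref{eq:norm}, and \eqref{eq:char} says that
$$\beta(\ord_p y(P))=\ord_pP.$$
By Lemma \ref{lem:fan} and unique factorisation, $y\mapsto(\beta(\ord_py))_p$ is a bijection from the primitive vectors onto $\bigoplus_pN$. On the other hand, $P\mapsto(\ord_pP)_p$ is a homomorphism from $T(\Q)\simeq(\Q^\times)^n$ onto $\bigoplus_pN$, with kernel $\{\pm1\}^n$. The assertion follows.

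(3) By \eqref{eq:norm}, the vector $s=(-\log\|1_\rho(P)\|_\infty)_\rho$ lies in $F$. By \eqref{eq:key}, $\log y(P)=h(P)-s$. We conclude by the injectivity in Lemma \ref{lem:fan}.
\end{proof}

\subsection{Volume of the domain and Tamagawa number}

We shall use the polynomial
$$Q(x)=\sum_{S\text{ face}}\ \prod_{\rho\in S}x_\rho\prod_{\rho\notin S}(1-x_\rho),$$
and we write $Q_p=Q(1/p,\dots,1/p)$.

\begin{prop}\label{prop:volumes}
For every compact set $\D\subset V$,
$$\Vol\Omega(\D)=\sharp\Sigma_{\max}\cdot\nu(\D).$$
Moreover, $\tau(X)=2^n\,\sharp\Sigma_{\max}\prod_pQ_p$.
\end{prop}

\begin{proof}
The set $\D-F$ is the union of the closed sets $\D-\R_{\geqslant0}^{\sigma(1)}$, for $\sigma\in\Sigma_{\max}$. By Lemma \ref{lem:fan}, those attached to $\sigma\neq\sigma'$ meet inside the proper subspace $V+\R^{\sigma(1)\cap\sigma'(1)}$, hence in measure zero. Since $\beta$ maps $\Z^{\sigma(1)}$ isomorphically onto $N$, we have $\Z^m=(V\cap\Z^m)\oplus\Z^{\sigma(1)}$. So $(a,s)\mapsto a-s$ carries $da\,ds$ to Lebesgue measure on $\R^m$. The substitution $y=e^{a-s}$ now gives
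$$\Vol\Omega(\D)=\sum_{\sigma\in\Sigma_{\max}}\int_\D e^{\sum a_\rho}\,da\int_{\R_{\geqslant0}^{\sigma(1)}}e^{-\sum s_\rho}\,ds=\sharp\Sigma_{\max}\cdot\nu(\D).$$

For the second formula, note that the divisors $D_\rho$ have measure zero for $\mu_{X,v}$. Partition $T(\Q_v)$ according to the cone $\gamma\in\Sigma$ whose relative interior contains the vector $(\chi\mapsto-\log|\chi(P)|_v)\in N_\R$. In the chart of a maximal cone $\sigma\supset\gamma$, the part attached to $\gamma$ is given by
$$0<|z_\rho|_v<1\quad(\rho\in\gamma(1)),\qquad|z_\rho|_v=1\quad(\rho\in\sigma(1)\setminus\gamma(1)).$$
Let $k=\dim\gamma$. By \eqref{eq:measure}, this part has measure $p^{-k}(1-1/p)^{n-k}$ when $v=p$. When $v=\infty$, it has measure $2^n$ if $k=n$ and $0$ otherwise. Summing over $\gamma$ gives $(1-1/p)^{m-n}\mu_{X,p}(X(\Q_p))=Q_p$ and $\mu_{X,\infty}(X(\R))=2^n\,\sharp\Sigma_{\max}$.
\end{proof}

\subsection{The M\"obius function of the fan}

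Expand $Q(x)=\sum_{S\subset\Sigma(1)}c_S\prod_{\rho\in S}x_\rho$. If the sum defining $Q$ ran over all subsets of $\Sigma(1)$, it would equal $1$. The missing subsets have at least $l$ elements, so
\begin{equation}\label{eq:coeff}
c_\varnothing=1,\qquad c_S=0\quad\text{for }0<\sharp S<l.
\end{equation}
For $d\in\Z_{>0}^m$, put $\mu(d)=\prod_pc_{S_p(d)}$ if every $d_\rho$ is squarefree, and $\mu(d)=0$ otherwise. Put also $\Pi(d)=\prod_\rho d_\rho$ and $\Lambda_d=\bigoplus_\rho d_\rho\Z$.

\begin{lemma}\label{lem:mobius}
\leavevmode
\begin{enumerate}
\item For $y\in\Z_{>0}^m$, the sum $\sum_{d\,:\,y\in\Lambda_d}\mu(d)$ is $1$ if $y$ is primitive and $0$ otherwise.
\item For $0\leqslant\theta<l-1$, we have
$$\sum_d\frac{|\mu(d)|\,(\max_\rho d_\rho)^\theta}{\Pi(d)}<\infty,\qquad\sum_d\frac{\mu(d)}{\Pi(d)}=\prod_pQ_p>0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum equals $\prod_p\sum_{S\subset S_p(y)}c_S$. The factor at $p$ is the value of $Q$ at the indicator vector of $S_p(y)$. By the definition of $Q$, it is $1$ if $S_p(y)$ is a face and $0$ otherwise.

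(2) Bound $\max_\rho d_\rho$ by $\lcm(d)$. By multiplicativity and \eqref{eq:coeff}, the first series is at most
$$\prod_p\Bigl(1+\sum_{\sharp S\geqslant l}|c_S|\,p^{\theta-\sharp S}\Bigr),$$
which converges because $\theta-l<-1$. The second series therefore converges absolutely, and its Euler factors are the positive numbers $Q_p=1+O(p^{-2})$.
\end{proof}

\section{Counting the rational points through their coordinates}

\subsection{Comparison of the number of lattice points with the volume}

\begin{lemma}\label{lem:lattice}
Let $\Omega\subset\prod_{i=1}^m(0,R_i]$ be a Borel set which meets every line parallel to a coordinate axis in a union of at most $K$ intervals, where $K\geqslant1$. Then, for all $d\in\Z_{>0}^m$ and $\theta\in[0,1]$,
$$\Bigl|\sharp(\Lambda_d\cap\Omega)-\frac{\Vol\Omega}{\Pi(d)}\Bigr|\leqslant mK\,\frac{R_1\cdots R_m}{\Pi(d)}\Bigl(\frac{\max_i d_i}{\min_i R_i}\Bigr)^\theta.$$
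\end{lemma}

\begin{proof}
On $(0,R_i]$, let $\lambda_i$ be Lebesgue measure, and let $\lambda_i'$ give mass $d_i$ to each multiple of $d_i$. Both have total mass at most $R_i$, and their values on any interval differ by at most $d_i$. The left-hand side, multiplied by $\Pi(d)$, is
$$E=\bigl|(\lambda_1'\otimes\dots\otimes\lambda_m')(\Omega)-(\lambda_1\otimes\dots\otimes\lambda_m)(\Omega)\bigr|.$$
Both terms lie in $[0,R_1\cdots R_m]$, so $E\leqslant R_1\cdots R_m$.

Now replace $\lambda_i'$ by $\lambda_i$, one index at a time. A union of at most $K$ intervals is also a disjoint union of at most $K$ intervals. So, by Fubini's theorem, the $i$-th replacement changes the measure of $\Omega$ by at most $Kd_i\prod_{j\neq i}R_j$. Hence $E\leqslant mKx\,R_1\cdots R_m$, where $x=\max_i d_i/\min_i R_i$. The two bounds and the inequality $\min(1,x)\leqslant x^\theta$ give the lemma.
\end{proof}

We return to the setting of Theorem \ref{thm:main}. Choose $C\geqslant1$ such that $e^{a_\rho}\leqslant C$ for all $a\in\D_1$ and all $\rho$, and put $R_\rho=CB^{u_\rho}$. Then
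\begin{equation}\label{eq:box}
e^{a_\rho}\leqslant R_\rho\quad(a\in\D_B),\qquad\prod_\rho R_\rho=C^mB^\kappa,\qquad\min_\rho R_\rho\geqslant B^\delta\geqslant1.
\end{equation}
The vectors of $F$ are nonnegative, so $\Omega_B=\Omega(\D_B)$ lies in $\prod_\rho(0,R_\rho]$. If $\D_1$ is a union of $k$ compact convex sets, then $\D_B-F$ is a union of $K=k\,\sharp\Sigma_{\max}$ closed convex sets. It therefore meets each line parallel to an axis in a union of at most $K$ intervals. The same holds for $\Omega_B$, because the exponential acts on each coordinate separately as a homeomorphism $\R\to\R_{>0}$. Lemma \ref{lem:lattice} gives, uniformly in $d$, $u$ and $B$,
\begin{equation}\label{eq:lattice}
\sharp(\Lambda_d\cap\Omega_B)=\frac{\Vol\Omega_B}{\Pi(d)}+O\Bigl(B^{\kappa-\theta\delta}\,\frac{(\max_\rho d_\rho)^\theta}{\Pi(d)}\Bigr).
\end{equation}

\subsection{M\"obius inversion and conclusion}

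\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider first a point $P\in X(\Q)\setminus T(\Q)$ with $h(P)\in\D_B$. One coordinate of $y(P)$ vanishes, and $0\leqslant y_\rho(P)\leqslant R_\rho$ for all $\rho$ by Proposition \ref{prop:param}(1). By the same proposition and \eqref{eq:box}, the number of such points is at most
$$2^n\sum_\rho\prod_{\rho'\neq\rho}(R_{\rho'}+1)=O(B^{\kappa-\delta}).$$
This is within the error term, as $\theta\leqslant1$.

For the points of the torus, Proposition \ref{prop:param}(2),(3) and Lemma \ref{lem:mobius}(1) give
$$\sharp T(\Q)_{h\in\D_B}=2^n\,\sharp\{y\in\Z^m\cap\Omega_B\mid y\text{ primitive}\}=2^n\sum_d\mu(d)\,\sharp(\Lambda_d\cap\Omega_B).$$
Insert \eqref{eq:lattice} for every $d$. By Lemma \ref{lem:mobius}(2), both resulting series converge absolutely, and
$$\sharp T(\Q)_{h\in\D_B}=2^n\,\Vol(\Omega_B)\prod_pQ_p+O(B^{\kappa-\theta\delta}).$$
By Proposition \ref{prop:volumes}, the main term is $\tau(X)\,\nu(\D_B)=\nu(\D_1)\,\tau(X)\,B^\kappa$.
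\end{proof}

\end{document}
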